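\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Res}{Theorem}
\newtheorem{CorRes}[Res]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemme}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{Pseudo-Bubbles and the Isoperimetric Profile for Small Volumes under Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
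\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. We write $V(E)$ and $P(E)$ for the volume and the perimeter of a measurable set $E$. The \textbf{isoperimetric profile} is
$$I_M(v)=\inf\{P(E):V(E)=v\},$$
and a set attaining the infimum is a \textbf{solution} of the isoperimetric problem. Relatively compact smooth domains give the same infimum \cite{MFN}. We always write $v=\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball, so the Euclidean profile is $c_nv^{\frac{n-1}n}=n\omega_nr^{n-1}$.

On a noncompact manifold solutions may fail to exist. Nardulli \cite{N2} proved that for small $v$ both the profile and the existence of solutions are governed by one function on $M$, the area of the pseudo-bubbles. He deduced that
\begin{equation}\label{exp}
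I_M(v)=c_nv^{\frac{n-1}n}\Big(1-\frac{S}{2n(n+2)}\,r^2+o(r^2)\Big),\qquad S=\sup_M\Sc,
\end{equation}
where $\Sc$ is the scalar curvature. His hypothesis is $C^{4,\alpha}$ bounded geometry, which controls the injectivity radius, the full curvature tensor and two of its derivatives.

We show that Ricci curvature is the only curvature that has to be controlled. Given a positive injectivity radius, Nardulli's reduction holds when the Ricci curvature is bounded, and a version of it holds when the Ricci curvature is only bounded below. We also determine exactly which manifolds with Ricci curvature bounded below satisfy \eqref{exp}.

For $p\in M$ put $X_p=\exp_p^{-1}$ and $Y_p=X_p/|X_p|$, inside the injectivity radius.

\begin{Def}[\cite{N1,N2}]
A \textbf{pseudo-bubble} with pole $p$ is a smooth hypersurface $N=\{\exp_p(w(\xi)\xi):\xi\in T_pM,\ |\xi|=1\}$, with $0<w<\inj_p$, whose mean curvature has the form $\lambda+\langle a,Y_p\rangle$ for some $\lambda\in\R$ and $a\in T_pM$. Its \textbf{center of mass} is the minimum point of $\mathcal E_N(q)=\frac12\int_Nd^2(q,\cdot)$, if there is only one.
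\end{Def}

Uniqueness of pseudo-bubbles refers to small perturbations of geodesic spheres. We make this explicit, and introduce a second way of centering.

\begin{Def}
Let $N$ be as above, bounding a domain $D\ni p$ of volume $\omega_nr^n$. It is \textbf{nearly round} if $\|w/r-1\|_{C^1}<\delta_n$, where $\delta_n<1$ is a dimensional constant fixed in section \ref{ss:unique}. It is \textbf{balanced} if $\int_DY_p\,dV=0$.
\end{Def}

\subsection{Main Results}

Let $\cA=\cA(n,K,i_0)$ be the class of manifolds with $\Ric\ge-K$ and $\inj_M\ge i_0>0$, where $K\geq0$. In this class the scalar curvature need not be bounded or uniformly continuous. It enters through the averages
$$\Sc_r(p)=\frac{\int_{B(p,r)}(r^2-d^2(p,\cdot))\Sc\,dV}{\int_{B(p,r)}(r^2-d^2(p,\cdot))\,dV},\qquad S(r)=\sup_{p\in M}\Sc_r(p).$$
Since $\Sc_r\le S$ and $\Sc_r\to\Sc$ pointwise, $S(r)\to S\in\,]-\infty,+\infty]$ as $r\to0$.

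\begin{Res}\label{T1}
There is $v^*=v^*(n,K,i_0)>0$ such that the following holds whenever $|\Ric|\le K$, $\inj_M\ge i_0$ and $0<v<v^*$.
\begin{enumerate}[(I):]
\item Each $p\in M$ is the pole and the center of mass of exactly one nearly round pseudo-bubble $\beta(p,v)$ enclosing volume $v$. It depends smoothly on $(p,v)$ and is equivariant under isometries. Let $f_M(p,v)$ be its area.
\item $I_M(v)=\inf_{p\in M}f_M(p,v)$.
\item The solutions of volume $v$ are exactly the domains bounded by $\beta(p,v)$ with $p$ a minimum point of $f_M(\cdot,v)$. In particular, a solution exists if and only if $f_M(\cdot,v)$ attains its minimum.
\item For every $\gamma<2$, uniformly in $M$ and $p$ as $v\to0$,
$$f_M(p,v)=c_nv^{\frac{n-1}n}\Big(1-\frac{\Sc_r(p)}{2n(n+2)}\,r^2+O(r^{2+\gamma})\Big).$$
\end{enumerate}
\end{Res}

\noindent\textbf{Remark:} In \cite{N2} statement (II) appears as a minimum over pointed limit manifolds. In that setting $f$ is continuous under convergence of manifolds, so the two formulations agree.

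\medskip\noindent\textbf{Remark:} By (I) and (III), a small solution is invariant under every isometry fixing its center of mass. By (III) and (IV), solutions exist for all small volumes if $\limsup_{p\to\infty}\Sc(p)<S$; compare \cite[Theorem 1.2]{MN}, which assumes $C^{2,\alpha}$ bounded geometry.

\medskip
Without an upper curvature bound, the uniqueness in (I) is false (proposition \ref{sharp}). The reduction to a function on $M$ nevertheless survives.

\begin{Res}\label{T2}
There is $v^*=v^*(n,K,i_0)>0$ such that the following holds for $M\in\cA$ and $0<v<v^*$. For each $p$, among the nearly round balanced pseudo-bubbles with pole $p$ enclosing volume $v$ there is one of least area, say $\tilde f_M(p,v)$. Moreover
$$I_M(v)=\inf_{p\in M}\tilde f_M(p,v).$$
The solutions of volume $v$ are exactly the domains bounded by these least area pseudo-bubbles at the minimum points of $\tilde f_M(\cdot,v)$. In particular, a solution exists if and only if $\tilde f_M(\cdot,v)$ attains its minimum.
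\end{Res}

We turn to the expansion \eqref{exp}. On compact manifolds it is due to Druet \cite{Dr2}; see also \cite{N1}. After \cite{N2}, Nardulli and Osorio Acevedo \cite{NO} obtained it for bounded sectional curvature and $\inj_M>0$. Under Ricci bounds less was known. Put
$$\vartheta(M)=\lim_{t\to0}\ \inf_{p\in M}\frac{V(B(p,t))}{\omega_nt^n}\in[0,1];$$
the limit exists by the Bishop--Gromov inequality if $\Ric$ is bounded below. For such $M$, if noncollapsed, Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} found the first term, $I_M(v)\sim\vartheta(M)^{1/n}c_nv^{\frac{n-1}n}$. When $\inj_M>0$, the bound $I_M(v)\ge c_nv^{\frac{n-1}n}(1-Cr^a)$ was proved by Morpurgo, Nardulli and Qin \cite{MNQ} with $a=1$ for bounded Ricci curvature, and by Morpurgo and Qin \cite{MQ} with any $a<1$ for Ricci curvature bounded below.

The next theorem assumes nothing except a lower Ricci bound.

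\begin{Res}\label{T3}
If the Ricci curvature of $M$ is bounded below, then
$$\lim_{v\to0}\frac1{r^2}\Big(1-\frac{I_M(v)}{c_nv^{\frac{n-1}n}}\Big)=
\begin{cases}\dfrac{S}{2n(n+2)}&\text{if }\vartheta(M)=1,\\[2mm]+\infty&\text{if }\vartheta(M)<1,\end{cases}$$
where $S=+\infty$ is allowed. Thus \eqref{exp} holds if and only if $S<\infty$ and $\vartheta(M)=1$.
\end{Res}

In the class $\cA$ we identify the second term even when the scalar curvature is unbounded.

\begin{Res}\label{T4}
For every $0<\gamma<1$ there are $C,v^*>0$, depending only on $n,K,i_0,\gamma$, such that for $M\in\cA$ and $0<v<v^*$ we have $|S(r)|\le C/r$ and
\begin{equation}\label{quant}
\Big|\frac{I_M(v)}{c_nv^{\frac{n-1}n}}-1+\frac{S(r)}{2n(n+2)}\,r^2\Big|\le Cr^{2+\gamma}\big(1+|S(r)|\big).
\end{equation}
\end{Res}

Here is an application. For $1\le q<n$ let $q^*=nq/(n-q)$, and let $A_q$ be the best constant in the Euclidean inequality $\|\varphi\|_{q^*}\le A_q\|\nabla\varphi\|_q$. One says that $(I_q^a)$ holds on $M$ if, for some $B$,
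$$\|\varphi\|_{q^*}^a\le A_q^a\|\nabla\varphi\|_q^a+B\|\varphi\|_q^a\qquad\text{for all }\varphi\in C_c^\infty(M).$$

\begin{CorRes}\label{C5}
\begin{enumerate}[(i):]
\item If $\Ric$ is bounded below and $\inj_M>0$, then $I_M(v)\ge c_nv^{\frac{n-1}n}-Cv$, and $(I_q^1)$ holds for all $1\le q<n$.
\item If $\Ric$ is bounded and $\vartheta(M)=1$ (for instance if $\inj_M>0$), then $(I_q^{\min\{q,2\}})$ holds for all $1<q<n$.
\end{enumerate}
\end{CorRes}

Part (i) answers the question posed after Theorem 1 of \cite{MQ}. Part (ii) was known under bounds on the curvature tensor, its covariant derivative and the injectivity radius \cite{HV,AL}. Hebey and Vaugon \cite{HV} had suggested that Ricci bounds might suffice for $q=2$.

Finally, the hypotheses and the orders of magnitude above are sharp in the following sense.

\begin{Prop}\label{sharp}
\begin{enumerate}[(a):]
\item For every $n\ge2$ there is a manifold with sectional curvature $\ge-1$ and $\inj_M\ge\frac12$ on which the uniqueness in theorem \ref{T1}(I) fails for a sequence of volumes tending to $0$.
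\item For every $n\ge2$ there is a manifold with the same bounds and with $I_M(v)\le c_nv^{\frac{n-1}n}-cv$ for some $c>0$ and all small $v$. On it $(I_1^a)$ fails for all $a>1$.
\item For every $n\ge5$ there is a manifold with $\Sc\equiv0$ and $\vartheta(M)=1$ on which \eqref{exp} fails.
\end{enumerate}
\end{Prop}

\subsection{Plan of the article}
\begin{enumerate}
\item Section 2 produces almost minimizers in $M$ itself, by Ekeland's principle, and shows that they are $C^1$ close to spheres. This replaces the limit spaces used in \cite{N2,NO,MNQ,ADNR}, whose metrics would be too rough for us. The combination of penalization, regularity theory and Fuglede's estimate \cite{Fu} follows the selection principle of Cicalese and Leonardi \cite{CL}.
\item Section 3 proves theorem \ref{T2} and theorem \ref{T1}(I)--(III). The point of the uniqueness proof is that the linearized mean curvature, viewed as an operator $H^1\to H^{-1}$, involves second derivatives of $g$ only through the Ricci tensor.
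\item Section 4 proves the expansions and corollary \ref{C5}.
\item Section 5 constructs the examples.
\end{enumerate}

\section{Almost minimizers of small volume}

\subsection{Harmonic coordinates}

Besides $\cA$ we use the class $\cB=\cB(n,K,i_0)$ of manifolds with $|\Ric|\le K$ and $V(B(p,t))\ge(1-\eps_n)\omega_nt^n$ for all $p$ and all $t\le i_0$. Here $\eps_n>0$ is a dimensional constant small enough for the next theorem. Euclidean balls are written $B_t(x)$, with $B_t=B_t(0)$, and $\Sp=\partial B_1$. The Euclidean metric is $g_0$. Constants $C,c>0$ depend only on $n,K,i_0$ and on the exponents that have been fixed.

\begin{Thm}[Anderson--Cheeger \cite{AC}, Anderson {\cite[\S\S2--3]{An}}; see also \cite{HH}]\label{harm}
Let $2n\le s<\infty$. There are $\rho_0,C>0$ such that every point of every $M\in\cA\cup\cB$ is the origin of a harmonic coordinate chart with range $B_{\rho_0}$ in which
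$$g(0)=g_0,\qquad \tfrac12g_0\le g\le2g_0,\qquad\|\partial g\|_{L^s}\le C.$$
If $|\Ric|\le K$, then also $\|g\|_{W^{2,s}}\le C$.
\end{Thm}

\subsection{The exponential map}

Estimates on Jacobi fields of the following kind go back to Brocks \cite{Br} and Dai--Wei \cite{DW}.

\begin{Lemme}\label{jacobi}
There is $t_0>0$ such that for $M\in\cA$, $p\in M$, a unit vector $\xi\in T_pM$, $0<t\le t_0$ and $x=\exp_p(t\xi)$:
\begin{enumerate}[(a):]
\item $\int_{B(p,t)}|\Ric|\le Ct^{n-1}$.
\item The differential of $\exp_p$ at $t\xi$ differs from parallel transport by at most $C\sqrt t$, and $|\Delta d(p,\cdot)|\le C/t$ at $x$.
\item If $|\Ric|\le K$, the Hessian of $\frac12d^2(\cdot,x)$ at $p$ differs from $g$ by at most $C\sqrt t+t\,k_p(\xi)$, where $k_p\ge0$ has integral at most $C$ over the unit sphere.
\end{enumerate}
\end{Lemme}

\begin{proof}
Let $c(t)=\exp_p(t\xi)$, and work in a parallel frame of $\dot c^\perp$. For $|t|<i_0/2$ let $U(t)$ be the Hessian of the distance from $c(-i_0/2)$. It solves $U'+U^2+R=0$, where $R$ is the curvature operator along $c$. Hence $y=\tr U$ satisfies $y'\le K-y^2/(n-1)$. Since $y$ blows up neither forwards nor backwards in this interval, $|y|\le C$ for $|t|\le i_0/4$. Integrating the trace of the equation gives
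\begin{equation}\label{ricc}
\int_0^{i_0/4}\big(|U|^2+\Ric(\dot c,\dot c)+K\big)\,dt\le C.
\end{equation}

(a) Let $F(\xi)=\Ric(\xi,\xi)+K\ge0$ and let $\phi_\tau$ be the geodesic flow. By invariance of the Liouville measure, for $0\le\tau\le t$ the integral of $F$ over the unit vectors based in $B(p,t)$ is at most the integral of $F\circ\phi_\tau$ over those based in $B(p,2t)$. Averaging in $\tau$ and using \eqref{ricc}, we get $\int_{B(p,t)}(\Sc+nK)\le Ct^{n-1}$. Finally $|\Ric|\le\Sc+C$.

(b) Solve $W'=UW$, $W(0)=I$, and put $Z(t)=\int_0^t(W^TW)^{-1}$. By \eqref{ricc}, $W=I+O(\sqrt t)$ and $Z=t(I+O(\sqrt t))$. The Jacobi tensor with $J(0)=0$, $J'(0)=I$ is $J=WZ$. Thus $J/t=I+O(\sqrt t)$ and $\Delta d(p,\cdot)=\tr(J'J^{-1})=y+O(1/t)$.

(c) The Jacobi tensor $\tau\mapsto W(\tau)(I-Z(\tau)Z(t)^{-1})$ equals $I$ at $0$ and vanishes at $t$. So the Hessian in question is $tZ(t)^{-1}-tU(0)$ on $\xi^\perp$, and it is the identity in the direction $\xi$. Take $k_p(\xi)=|U(0)|$. Averaging $U(0)=U(\tau)+\int_0^\tau(U^2+R)$ over $0<\tau<t_0$ gives $k_p(\xi)\le C+C\int_0^{t_0}|\Rm|(c(\tau))\,d\tau$. By (b), the integral of $k_p$ is at most
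$$C+C\int_{B(p,t_0)}|\Rm|\,d(p,\cdot)^{1-n}\,dV.$$
This is bounded, because theorem \ref{harm} bounds $\Rm$ in $L^{2n}(B(p,t_0))$.
\end{proof}

\subsection{Rescaling and regularity}

From now on, when studying the volume $v=\omega_nr^n$ we \textbf{replace $g$ by $r^{-2}g$}. The prescribed volume becomes $\omega_n$, and we write $I=r^{1-n}I_M(v)$ for the rescaled infimum. The quantities $\Sc_r$ and $S(r)$ keep their original meaning.

Statements about small $r$, and the symbol $o(1)$, are uniform over the class of manifolds and over all points. We prove them by considering an arbitrary sequence of manifolds and scales $r\to0$ and passing to subsequences; the index is usually omitted. Along such a sequence, smooth charts with a fixed range $B_R$, $R\ge3$, are called \textbf{good} if $g\to g_0$ in $C^{0,1/2}(B_R)$. The rescaled harmonic charts are good for every $R$. For a small function $u$ on $\Sp$ we put
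$$E_u=\{t\xi:\xi\in\Sp,\ 0\le t<1+u(\xi)\},\qquad\Sigma_u=\partial E_u.$$

We use the regularity theory for almost minimizers of elliptic integrands with H\"older coefficients \cite{Bo,DS}; see \cite{Si} for a treatment by sets of finite perimeter. Sets are normalized so that their boundary is the support of the perimeter measure, and are identified up to null sets.

\begin{Thm}\label{reg}
Let $g_j\to g_0$ in $C^{0,1/2}(B_R)$, $R>1$. Suppose that for a fixed $\Lambda'$
$$P_{g_j}(E_j;B_R)\le P_{g_j}(F;B_R)+\Lambda'V_{g_j}(E_j\triangle F)\quad\text{whenever }E_j\triangle F\subset\subset B_R.$$
\begin{enumerate}[(a):]
\item For large $j$, both $E_j$ and its complement have volume at least $c(n,\Lambda')t^n$ in every ball $B_t(x)\subset B_R$ with $x\in\partial E_j$ and $t\le1$.
\item If $E_j\to B_1$ in $L^1(B_R)$ and $1<R'<R$, then for large $j$ we have $E_j\cap B_{R'}=E_{u_j}$, where $u_j$ has H\"older continuous gradient and $u_j\to0$ in $C^1$.
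\end{enumerate}
\end{Thm}

Part (b) is the usual consequence of the $\eps$-regularity theorem: the perimeter measures converge, so at a fixed small scale the excess is small everywhere near $\Sp$.

\subsection{Adjusting the constraints}

Under a lower Ricci bound we have no uniform $C^1$ control of the metric, so we avoid flows of vector fields. Instead we add or remove balls, as in \cite{APP}.

\begin{Lemme}\label{balls}
For small $r$, every set $E$ of finite perimeter and every geodesic ball $B$ of radius $\frac12$ satisfy
$$P(E\setminus B)\le P(E)+3nV(E\cap B),\qquad P(E\cup B)\le P(E)+3nV(B\setminus E).$$
\end{Lemme}

\begin{proof}
Let $d$ be the distance from the center of $B$. By Laplacian comparison, $\Delta(d^2/2)\le3n/2$ on $\{d<1\}$ in the sense of distributions. Let $\zeta$ equal $1$ for $d\le\frac12$, equal $0$ for $d\ge\frac12+t$, and be affine in $d$ in between. For smooth $\varphi\ge0$, testing with $\varphi\zeta$ gives $\int\varphi|\nabla\zeta|\le(1+2t)\int\zeta|\nabla\varphi|+3n\int\varphi\zeta$. Hence
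$$\int|\nabla(\varphi(1-\zeta))|\le(1+2t)\int|\nabla\varphi|+3n\int\varphi\zeta.$$
Let $\varphi\to1_E$ in $L^1_{loc}$ with $\int|\nabla\varphi|\to P(E)$, and then let $t\to0$. This proves the first inequality. The second is the first one for $M\setminus E$.
\end{proof}

Fix $\Lambda=10n$. We shall penalize one of the two constraints
\begin{equation}\label{b}
b(F)=V(F)-\omega_n\qquad\text{or}\qquad b(F)=\Big(V(F)-\omega_n,\ \int_FY\,dV\Big).
\end{equation}

\begin{Lemme}\label{exact}
In harmonic charts, let $E=E_u$ with $u\to0$ in $C^1$. In the second case of \eqref{b}, let $Y$ be bounded and $\R^n$-valued, with $Y\to x/|x|$ uniformly on $\{\frac12\le|x|\le2\}$. Then, far enough along the sequence, if $b(E)\ne0$ there is $F\subset B_{3/2}$ with $t=V(E\triangle F)>0$ and
$$P(F)+\Lambda|b(F)|\le P(E)+\Lambda|b(E)|-2nt.$$
\end{Lemme}

\begin{proof}
We treat the second case; for the first, omit the vector component. Write $b(E)=(b_0,b')$. Choose a sign and a unit vector $e$ such that
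$$\langle b(E),\pm(1,e)\rangle=-|b_0|-|b'|\le-|b(E)|.$$
Let $B$ be the geodesic ball of radius $\frac12$ centered at $\tau e$, and fix a small $\kappa>0$. For the sign $+$, let $\tau$ go from $\frac14$ to $\frac12+\kappa$ and take $F=E\cup B$. For the sign $-$, let $\tau$ go from $\frac74$ to $\frac32-\kappa$ and take $F=E\setminus B$.

Far enough along the sequence, $E\triangle F\subset B_{1/10}(e)$, and its volume $t$ varies continuously from $0$ to a positive value. Thus $b(F)=b(E)\pm t(1,e)$ up to an error of norm at most $t/4$. For small $t>0$ this gives $|b(F)|\le|b(E)|-t/2$, while $P(F)\le P(E)+3nt$ by lemma \ref{balls}.
\end{proof}

\subsection{Selecting an almost minimizer}

The sets of finite volume form a complete metric space for the distance $V(E\triangle F)$. On it
$$\cF(F)=P(F)+\Lambda|V(F)-\omega_n|$$
is lower semicontinuous.

\begin{Def}
For $\eps\geq0$, a set $E$ is an \textbf{$\eps$-minimizer} if $\cF(E)\le\inf\cF+\eps$ and $\cF(E)\le\cF(F)+\eps V(E\triangle F)$ for all $F$.
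\end{Def}

By Ekeland's principle \cite{Ek}, $\eps$-minimizers exist for every $\eps>0$.

\begin{Prop}\label{round}
Let $E$ be $\eps$-minimizers in manifolds of $\cA\cup\cB$, along a sequence with $r\to0$ and $\eps\to0$. After passing to a subsequence, $V(E)=\omega_n$ and there are points $p_0$ with the following property. In any good charts whose origins are at distance $o(1)$ from $p_0$, we eventually have $E=E_u$, where $\nabla u$ is H\"older continuous and $u\to0$ in $C^1$.

Consequently, for small $r$ we have $\inf\cF=I$, and the solutions of the isoperimetric problem are exactly the $0$-minimizers.
\end{Prop}

\begin{proof}
Comparison with a coordinate ball gives $\cF(E)\le n\omega_n+o(1)$, so $P(E)$ and $V(E)$ are bounded. Theorem \ref{reg} applies in all good charts, with $\Lambda'=\Lambda+1$. By part (a), $V(E\cap B(x,2))\ge c$ for all $x\in\overline E$. Thus $E$ is covered by a bounded number of balls of radius $4$.

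Along a subsequence, the distance between any two of their centers either stays bounded or diverges. So $E$ is the union of a fixed number $N$ of pieces of bounded diameter and volume at least $c$, whose mutual distances diverge. In harmonic charts these pieces converge in $L^1$ to sets $E^1,\dots,E^N\subset\R^n$ of volumes $a_k>0$. Put $a=\sum a_k$. Lower semicontinuity and the Euclidean isoperimetric inequality give
\begin{equation}\label{chain}
n\omega_n\ge\sum_kP(E^k)+\Lambda|a-\omega_n|\ge c_n\sum_ka_k^{\frac{n-1}n}+\Lambda|a-\omega_n|\ge n\min\{a,\omega_n\}+\Lambda|a-\omega_n|.
\end{equation}
As $\Lambda>n$, we get $a=\omega_n$ and equality throughout. Strict concavity forces $N=1$, and $E^1$ is a unit ball.

Let $p_0$ correspond to its center. Theorem \ref{reg}(b), in a large harmonic chart at $p_0$, shows that $E=E_u$ with $u\to0$ in $C^1$. In particular $E\subset B(p_0,2)$ and $V(E\triangle B(p_0,1))\to0$, so the same theorem applies in any good charts with origins near $p_0$. If $V(E)\ne\omega_n$, lemma \ref{exact} contradicts the definition of an $\eps$-minimizer.

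It follows that all $\eps$-minimizers have volume $\omega_n$ once $r$ and $\eps$ are small. Then $\inf\cF\le I\le P(E)\le\inf\cF+\eps$, and letting $\eps\to0$ gives the last assertion.
\end{proof}

We record an observation used several times below. Suppose that $E=E_u$ in good charts at $p_0$, with $u\to0$ in $C^1$. Then
\begin{equation}\label{centers}
\text{all minimum points of }\ q\mapsto\int_Ed(q,\cdot)\ \text{ and of }\ \mathcal E_{\partial E}\ \text{ are at distance $o(1)$ from $p_0$.}
\end{equation}
Indeed, both functions are uniformly large far from $p_0$. In harmonic charts at $p_0$ they converge locally uniformly to the corresponding functions of the Euclidean unit ball, whose only minimum point is the origin.

\section{Existence for small volumes}

\subsection{Proof of theorem \ref{T2}}

\begin{Lemme}\label{polar}
Let $M\in\cA$, and use harmonic charts at $p$. For a suitable linear isometry identifying $T_pM$ with $\R^n$, we have $X_p\to\mathrm{id}$ uniformly on $B_3$. If $u\to0$ in $C^1$, then $\Sigma_u=\{\exp_p(w(\xi)\xi)\}$ with $w\to1$ in $C^1$.
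\end{Lemme}

\begin{proof}
By lemma \ref{jacobi}(b), $X_p$ is $(1+o(1))$-bi-Lipschitz on $B_3$, and it fixes $0$. Its uniform limits are therefore orthogonal maps, which proves the first claim.

The function $d=d(p,\cdot)$ tends uniformly to $|x|$ and has bounded Laplacian on $\{\frac14\le|x|\le3\}$. The interior $C^{1,\alpha}$ estimate for divergence form equations with H\"older coefficients \cite[Theorem 8.32]{GT} shows that $d\to|x|$ in $C^1$ near $\Sp$. So the angle between $\nabla d$ and the outer normal of $\Sigma_u$ tends to $0$. Now $dX_p$ is almost isometric and sends $\nabla d$ to the radial unit vector. Hence the outer normal of $X_p(E_u)$ is almost radial, each ray from $0$ meets its boundary exactly once, and the second claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
Fix $p$ and take the second constraint in \eqref{b}, with $Y=Y_p$. By the direct method, $\cG_p=P+\Lambda|b|$ has a minimizer among the subsets of $B(p,2)$. Let $F$ be any minimizer.

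As $r\to0$ we have $\cG_p(F)\le\cG_p(B_1)=n\omega_n+o(1)$. The argument of \eqref{chain} shows that every $L^1$ limit of $F$ is a unit ball over which $x/|x|$ has integral zero, so it is $B_1$. Theorem \ref{reg} applies in $B_{7/4}$ with $\Lambda'=2\Lambda$. It gives $F\cap B_{3/2}=E_u$ with $u\to0$ in $C^1$. The remainder $F'=F\setminus B_{3/2}$ has volume $o(1)$. If it were not null, then $P(F')\ge cV(F')^{\frac{n-1}n}>2\Lambda V(F')$, and deleting it would lower $\cG_p$. Thus $F=E_u$, and $b(F)=0$ by lemma \ref{exact}.

So $F$ minimizes perimeter in $B(p,2)$ under the constraint $b=0$. The $n+1$ constraints are independent, because $(1,Y_p)$ is uniformly close to $(1,\xi)$ on $\partial F$. By the Lagrange multiplier rule, $\partial F$ has weak mean curvature $\lambda+\langle a,Y_p\rangle$, and it is smooth by elliptic regularity. By lemma \ref{polar} it is a nearly round balanced pseudo-bubble. Every other such pseudo-bubble with this pole and volume bounds a competitor. Hence the least area is attained, and in the rescaled metric it equals
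$$\tilde f(p)=\min\cG_p\ge I.$$

Now let $E$ be an $\eps$-minimizer, with $r$ and $\eps$ small, and let $p$ be a minimum point of $q\mapsto\int_Ed(q,\cdot)$. By proposition \ref{round} and \eqref{centers}, $V(E)=\omega_n$ and $E\subset B(p,2)$. The gradient of this function at $p$ is $-\int_EY_p$, so $b(E)=0$. Therefore
$$\tilde f(p)\le\cG_p(E)=P(E)\le I+\eps,$$
and $\inf\tilde f=I$. If $E$ is a solution we may take $\eps=0$. Then $p$ minimizes $\tilde f$ and $E$ minimizes $\cG_p$, so $\partial E$ is a least area pseudo-bubble at $p$. Conversely, a least area pseudo-bubble at a minimum point of $\tilde f$ has area $I$.
\end{proof}

\subsection{Uniqueness of pseudo-bubbles}\label{ss:unique}

In the rest of this section $|\Ric|\le K$ and $\inj_M\ge i_0$. Fix $0<\alpha<1$. Theorem \ref{harm} gives a chart at $p$ with a uniform $C^{1,\alpha}$ bound on the metric, and a quadratic change of coordinates makes $\partial g(0)=0$. After rescaling we have a good chart with
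\begin{equation}\label{C1}
g(0)=g_0,\qquad\|g-g_0\|_{C^1(B_{10})}\le\eta:=Cr^{1+\alpha},\qquad|\Ric|\le Kr^2.
\end{equation}
Identify tangent spaces with $\R^n$ through this chart. Geodesics and parallel transport differ from the Euclidean ones by $O(\eta)$. With lemma \ref{jacobi}(b), this gives
\begin{equation}\label{X}
|X_q(x)-(x-q)|\le C\eta,\qquad|dX_q-\mathrm{id}|=o(1)\qquad(q\in B_1,\ x\in B_3).
\end{equation}

Let $H(u)$ be the mean curvature of $\Sigma_u$ (the sum of the principal curvatures), viewed as a function on $\Sp$. For $z=(u,\lambda,a)\in W^{2,2n}(\Sp)\times\R\times\R^n$ with $\|u\|_{C^1}<\frac12$, define
$$\Phi(z)=\Big(H(u)-(n-1)-\lambda-\langle a,Y_p|_{\Sigma_u}\rangle,\ \ V(E_u)-\omega_n,\ \ \int_{\Sigma_u}X_p\Big)\in L^{2n}(\Sp)\times\R\times\R^n.$$
This is a smooth map, since $g$ is smooth. In Euclidean space its differential at $0$ is
$$\cL z=\Big(-\Delta_\Sp u-(n-1)u-\lambda-\langle a,\xi\rangle,\ \ \int_\Sp u,\ \ n\int_\Sp u\,\xi\Big).$$
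By spherical harmonics and elliptic regularity, $\cL$ is an isomorphism between these spaces, whose norms we denote by $\|\cdot\|$. It is also an isomorphism $H^1\times\R^{n+1}\to H^{-1}\times\R^{n+1}$, and we denote these weaker norms by $|\cdot|_1$ and $|\cdot|_{-1}$.

\begin{Lemme}\label{LS}
There is $\delta=\delta(n)\in\,]0,\frac12[$ such that, for small $r$:
\begin{enumerate}[(a):]
\item If $\|u\|_{C^1}\le\delta$, then $\|z\|\le C(\eta+\|\Phi(z)\|)$.
\item $\Phi$ has a zero $z_p=(u_p,\lambda_p,a_p)$ with $\|z_p\|\le C\eta$.
\item If $\|z\|,\|z'\|\le\delta$, then $d\Phi(z)$ is injective and $|z-z'|_1\le C|\Phi(z)-\Phi(z')|_{-1}$.
\end{enumerate}
\end{Lemme}

\begin{proof}
We have $H(u)=-A^{ij}\nabla^2_{ij}u+A^0$, where the coefficients are smooth functions of $\xi,u,\nabla u$ and of $g,\partial g$ at the point $(1+u)\xi$. In an orthonormal frame of $\Sp$,
$$A^{ij}=\delta^{ij}+O(\eta+|u|+|\nabla u|),\qquad A^0=(n-1)(1-u)+O(\eta+u^2+|\nabla u|^2).$$
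Expanding also the two integrals and using \eqref{X}, we find
\begin{equation}\label{nonlin}
\|\Phi(z)-\cL z\|\le C(n)\big(\eta+(\eta+\|u\|_{C^1})\|z\|\big).
\end{equation}
This proves (a).

By \eqref{nonlin}, the map $z\mapsto z-\cL^{-1}\Phi(z)$ preserves a closed ball of radius $C\eta$. It is weakly continuous there, because weak convergence in $W^{2,2n}$ implies convergence in $C^1$ and $H$ is affine in $\nabla^2u$. The Schauder--Tychonoff theorem gives (b).

For (c) it suffices to show that
\begin{equation}\label{weak}
|d\Phi(z)\dot z-\cL\dot z|_{-1}\le\big(C(n)\delta+o(1)\big)|\dot z|_1\qquad\text{for }\|z\|\le\delta,
\end{equation}
and to integrate along the segment from $z$ to $z'$. By density we may take $u$ and the first component $\varphi$ of $\dot z$ smooth. On $\Sigma=\Sigma_u$ write the coordinate field $x/|x|$ as $m\nu+T$, where $\nu$ is the outer unit normal and $T$ is tangent. Let $\mathrm{II}$ be the second fundamental form. The variation formula for the mean curvature is
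$$dH(u)\varphi=-\Delta_\Sigma(m\varphi)-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)m\varphi+\varphi\langle T,\nabla H\rangle.$$
For a test function $\psi$, integration by parts gives
$$\int_\Sigma\psi\,dH(u)\varphi=\int_\Sigma\Big[\langle\nabla(m\varphi),\nabla\psi\rangle-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)m\varphi\psi-(H-n+1)\dv_\Sigma(\varphi\psi T)\Big].$$
By \eqref{C1}, the following quantities are $O(\delta+\eta)$:
\begin{itemize}
\item $m-1$, $T$, and the difference between the induced metric and the round one, in $W^{1,2n}$;
\item $H-(n-1)$, in $L^{2n}$;
\item $|\mathrm{II}|^2-(n-1)$, in $L^n$.
\end{itemize}
Also $\Ric(\nu,\nu)=o(1)$ uniformly. By H\"older's inequality and the embedding $H^1(\Sp)\subset L^{\frac{2n}{n-1}}(\Sp)$, the integral differs from $\int_\Sp(\langle\nabla\varphi,\nabla\psi\rangle-(n-1)\varphi\psi)$ by at most $(C(n)\delta+o(1))\|\varphi\|_{H^1}\|\psi\|_{H^1}$. For the same reason, division by the area density of $\Sigma$ is an operator on $H^1$ within $O(\delta+\eta)$ of the identity. This controls the contribution of $H$ to \eqref{weak}.

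The variation of $\langle a,Y_p\rangle$ is $\langle\dot a,\xi\rangle+O(\eta|\dot a|+\delta|\varphi|)$, by \eqref{X}. The variations of the last two components of $\Phi$ are $\int_\Sigma m\varphi$ and $\int_\Sigma(dX_p(\nu)+HX_p)m\varphi$. By \eqref{X} they differ from $\int_\Sp\varphi$ and $n\int_\Sp\varphi\,\xi$ by at most $(C(n)\delta+o(1))\|\varphi\|_{L^2}$. This proves \eqref{weak}.
\end{proof}

We fix $\delta_n=\delta/2$.

\subsection{Proof of theorem \ref{T1}, parts (I)--(III)}

\begin{proof}[Proof of (I)]
By elliptic regularity $u_p$ is smooth, and by \eqref{X} the hypersurface $\beta=\Sigma_{u_p}$ is a nearly round pseudo-bubble with pole $p$. Since $\nabla\mathcal E_N(p)=-\int_NX_p$, the point $p$ is critical for $\mathcal E_\beta$.

Conversely, let $N$ be a nearly round pseudo-bubble with pole $p$ and volume $\omega_n$ such that $p$ is critical for $\mathcal E_N$. By \eqref{X}, $N=\Sigma_u$ with $\|u\|_{C^1}\le\delta$, so $N$ gives a zero of $\Phi$. By lemma \ref{LS}(a) and (c), $N=\beta$.

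We check that $p$ is the center of mass of $\beta$. For $q\in B(p,\frac1{10})$, \eqref{X} shows that $Y_q$ maps $\beta$ diffeomorphically onto the unit sphere of $T_qM$, with Jacobian bounded below. We can therefore integrate lemma \ref{jacobi}(c), at the point $q$, over $\beta$. In the original scale the distances involved are at most $3r$. Hence the Hessian of $\mathcal E_\beta$ at $q$ is $n\omega_ng+o(1)$, and $\mathcal E_\beta$ is strictly convex on $B(p,\frac1{10})$. By \eqref{centers}, $p$ is its only minimum point in $M$.

Equivariance follows from uniqueness. For smoothness, note that $d\Phi(z_p)$ is injective and Fredholm of index zero, hence invertible. The same holds between the H\"older spaces of all orders. Keep the chart and the scale fixed, and treat the pole and the volume as parameters of $\Phi$. The implicit function theorem gives a smooth family of nearly round pseudo-bubbles whose poles are critical for $\mathcal E$. By the uniqueness just proved, this family is $\beta$.
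\end{proof}

\begin{proof}[Proof of (II) and (III)]
Write $f(p)=P(E_{u_p})\ge I$. Let $E$ be an $\eps$-minimizer, with $r$ and $\eps$ small, and let $p$ be a minimum point of $\mathcal E_{\partial E}$. By proposition \ref{round} and \eqref{centers}, in the chart \eqref{C1} at $p$ we have
$$E=E_u,\qquad\|u\|_{C^1}\le\delta,\qquad V(E)=\omega_n,\qquad\int_{\partial E}X_p=0.$$
Let $\varphi$ be smooth with $\int_{\partial E}m\varphi=0$, where $m$ is as in the proof of lemma \ref{LS}. Adding a constant of size $O(t^2)$ to $u+t\varphi$ restores the volume. So the definition of an $\eps$-minimizer gives
$$\Big|\frac d{dt}\Big|_{t=0}P(E_{u+t\varphi})\Big|\le\eps\int_{\partial E}m|\varphi|.$$
By the Hahn--Banach theorem, the weak mean curvature of $\partial E$ differs from a constant $n-1+\lambda$ by a function bounded by $\eps$. Difference quotients and $L^p$ elliptic theory then give $u\in W^{2,2n}$.

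Thus $z=(u,\lambda,0)$ satisfies $\|\Phi(z)\|\le C\eps$. Lemma \ref{LS}(a) gives $\|z\|\le\delta$, and (c) gives $\|u-u_p\|_{H^1}\le C\eps$. Hence
$$f(p)\le P(E)+C\eps\le I+C\eps.$$
Letting $\eps\to0$ with $r$ fixed proves (II). If $E$ is a solution, take $\eps=0$: then $u=u_p$ and $f(p)=I$. Conversely, if $p$ minimizes $f$, then $P(E_{u_p})=I$ by (II).
\end{proof}

\section{Asymptotic expansion of the isoperimetric profile}

In the rescaled metric put
$$\sigma=\sup_{x\in M}\int_{B(x,1)}|\Ric|\,dV.$$
For $M\in\cA\cup\cB$ and small $r$ we have
\begin{equation}\label{sigma}
r^2|S(r)|\le C\sigma,\qquad\sigma\le Cr,\qquad\sigma\le Cr^2(1+|S(r)|).
\end{equation}
The first inequality is immediate. The second is lemma \ref{jacobi}(a) in $\cA$, and is trivial in $\cB$. For the third, use $|\Ric|\le\Sc+Cr^2$, note that the weight $1-d^2(p,\cdot)$ is at least $\frac34$ on $B(p,\frac12)$, and cover a unit ball by boundedly many balls of radius $\frac12$.

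\subsection{Perturbing the Euclidean metric}

The weight $1-|x|^2$ in the next lemma is also the potential of the Euclidean ball in the work of Miao and Tam \cite{MT} on the volume functional.

\begin{Lemme}\label{pert}
Consider a chart with origin $p$ and range $B_2$ in which $g=g_0+h$. Suppose that $\|h\|_\infty$ and $\|u\|_{C^1}$ are smaller than a dimensional constant and that $V(E_u)=\omega_n$. Then
$$P(E_u)=n\omega_n\Big(1-\frac{r^2\Sc_r(p)}{2n(n+2)}\Big)+Q(u)+\mathrm{Err},$$
where $|Q(u)|\le C\|u\|_{H^1}^2$ and
$$|\mathrm{Err}|\le C\Big(\sigma\|h\|_\infty+\|h\|_{H^1}^2+\|h\|_{H^1}\|u\|_{H^1}+\int_{E_u\triangle B_1}|\nabla h|\Big).$$
If the Euclidean barycenter of $E_u$ is $0$, then $Q(u)\ge c\|u\|_{H^1}^2-C\|h\|_{H^1}^2$.
\end{Lemme}

\begin{proof}
Let $J_g=P_g-(n-1)V_g$ and $D=J_g-J_{g_0}$, and put $Q(u)=J_{g_0}(E_u)-J_{g_0}(B_1)$. Since $J_{g_0}(B_1)=\omega_n$,
$$P(E_u)=n\omega_n+Q(u)+\big(D(E_u)-D(B_1)\big)+D(B_1).$$
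We treat the three terms in turn.

\emph{The term $Q$.} As in Fuglede \cite{Fu}, Taylor expansion gives
$$Q(u)=\frac12\int_\Sp\big(|\nabla u|^2-(n-1)u^2\big)+O(\|u\|_{C^1}\|u\|_{H^1}^2).$$
The quadratic form is coercive on spherical harmonics of degree at least $2$. The volume condition gives $|\int u|\le C(\|u\|_{L^2}^2+\|h\|_{L^1})$, and the barycenter condition gives $|\int u\,\xi|\le C\|u\|_{L^2}^2$. Both claims about $Q$ follow.

\emph{The difference.} With Euclidean normals and measures,
$$D(E)=\int_{\partial E}e(x,\nu)-(n-1)\int_E\big(\sqrt{\det g}-1\big),\qquad e(x,\nu)=\sqrt{\det g}\,\sqrt{g^{ij}\nu_i\nu_j}-|\nu|.$$
For $|\nu|$ near $1$ we have $|e|+|\partial_\nu e|\le C|h|$ and $|\partial_xe|\le C|\nabla h|$. In the boundary integral, first move the point $(1+u)\xi$ radially to $\xi$, and then replace the normal by $\xi$ and the Jacobian by $1$. In the volume integral over $E_u\triangle B_1$, compare $h(t\xi)$ with $h(\xi)$ in the same way. We obtain
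$$|D(E_u)-D(B_1)|\le C\int_{E_u\triangle B_1}|\nabla h|+C\int_\Sp|h|\,(|u|+|\nabla u|).$$
The trace inequality $\|h\|_{L^2(\Sp)}\le C\|h\|_{H^1}$ controls the last term.

\emph{The term $D(B_1)$.} Expanding in $h$,
$$D(B_1)=\frac12\int_\Sp\big(\tr h-h(\xi,\xi)\big)-\frac{n-1}2\int_{B_1}\tr h+O(\|h\|_{H^1}^2).$$
On the other hand,
$$\Sc\sqrt{\det g}=\partial_i\partial_jh_{ij}-\Delta\tr h+\dv\big(O(|h||\nabla h|)\big)+O(|\nabla h|^2),$$
and two integrations by parts give
$$\int_{B_1}(1-|x|^2)(\partial_i\partial_jh_{ij}-\Delta\tr h)=-2\int_\Sp\big(\tr h-h(\xi,\xi)\big)+2(n-1)\int_{B_1}\tr h.$$
The divergence term produces no boundary integral, because the weight vanishes on $\Sp$. Therefore
$$D(B_1)=-\frac14\int_{B_1}(1-|x|^2)\Sc\,dV+O(\|h\|_{H^1}^2).$$
Finally $(1-|x|^2)_+=(1-d^2(p,x))_+ +O(\|h\|_\infty)$, and $\int_{B_1}(1-|x|^2)\,dx=2\omega_n/(n+2)$. So the last integral is $\frac{2\omega_n}{n+2}r^2\Sc_r(p)+O(\sigma\|h\|_\infty)$.
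\end{proof}

\begin{proof}[Proof of theorem \ref{T1}(IV)]
Apply lemma \ref{pert} to $u_p$ in the chart \eqref{C1}. Here $\|h\|_{C^1}+\|u_p\|_{C^1}\le C\eta$ and $\sigma\le Cr^2$. Hence $Q(u_p)$ and $\mathrm{Err}$ are $O(\eta^2+r^2\eta)=O(r^{2+2\alpha})$, and $\alpha<1$ was arbitrary.
\end{proof}

\subsection{Improving the coordinates}

Under a lower Ricci bound, the quadratic error $\|h\|_{H^1}^2$ in a harmonic chart need not be $o(r^2)$. We remove the affine part of $h$ by a change of coordinates and estimate the rest by $\sigma$. Fix $s>5n$ and put
$$\mu=\frac ns,\qquad\eta=r^{1-\mu},\qquad\tau=r^{1-2\mu},\qquad\cR=(\sigma+r^2)\,r^{1-5\mu}.$$
This $\eta$ replaces the one in \eqref{C1}. Let $T_t(y)=\{x:\big||x-y|-1\big|<t\}$.

\begin{Lemme}\label{chart}
For small $r$, every point of $M\in\cA\cup\cB$ is the origin of a smooth chart with range $B_3$ in which $g=g_0+\tilde h$ and
$$\|\tilde h\|_{W^{1,s}}\le C\eta,\qquad\|\tilde h\|_{H^1}^2\le C\cR,\qquad\sup_{|y|\le1}\int_{T_\tau(y)}|\nabla\tilde h|\le C\cR.$$
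\end{Lemme}

\begin{proof}
Put $m=\sigma+\eta^2$ and $L=\log(1/r)$. By \eqref{sigma} and $1/s\le\mu/2$,
\begin{equation}\label{arith}
mL\le C\eta,\qquad mL\,\tau^{1-1/s}\le C\cR,\qquad\tau^{1-s}\eta^s=\tau r^n\le\cR.
\end{equation}

\emph{Step 1: the equation.} Take the rescaled harmonic chart, with range $B_{R_0}$, $R_0=\rho_0/r$, and write $g=g_0+h$. For $1\le R\le R_0$, theorem \ref{harm} and Morrey's inequality give
$$\|\nabla h\|_{L^s(B_R)}\le C\eta,\qquad\sup_{B_R}|h|\le CR\eta.$$
In harmonic coordinates $g^{ab}\partial_a\partial_bh=-2\Ric+O(|\nabla h|^2)$. With the Euclidean Laplacian this reads, componentwise,
$$\Delta h=F+\partial_aG^a,\qquad G^a=(\delta^{ab}-g^{ab})\partial_bh,\qquad|F|\le C(|\Ric|+|\nabla h|^2).$$
Covering $B_R$ by $CR^n$ geodesic unit balls, we obtain
\begin{equation}\label{FG}
R^{-n}\int_{B_R}|F|\le Cm,\qquad\Big(R^{-n}\int_{B_R}|G|^s\Big)^{1/s}\le CRm\qquad(1\le R\le R_0).
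\end{equation}

\emph{Step 2: splitting off an affine part.} Let $\Gamma$ be the fundamental solution of $\Delta$. Put $h_1=\Gamma*(F1_{B_8})+\partial_a\Gamma*(G^a1_{B_8})$, and define $h_2$ likewise with $B_{R_0}\setminus B_8$ in place of $B_8$. Then $h_3=h-h_1-h_2$ is harmonic in $B_{R_0}$.

Summing \eqref{FG} over dyadic annuli gives, on $B_4$,
$$|\nabla^2h_2|\le C\int_{B_{R_0}\setminus B_8}\big(|F||x|^{-n}+|G||x|^{-n-1}\big)\,dx\le CmL.$$
By Young's inequality for $F$ and the Calder\'on--Zygmund inequality for $G$, the mean of $|\nabla h_3|$ over $B_{R_0}$ is at most $C(\eta+R_0m)$. Hence $|\nabla^2h_3|\le C(r\eta+m)\le Cm$ on $B_4$.

Subtracting the first order Taylor polynomial of $h_2+h_3$ and a constant, we can write $h=\ell+k$ on $B_4$. Here $\ell$ is an affine symmetric tensor, $k$ has mean zero, and
\begin{equation}\label{k}
|\nabla k(x)|\le C\int_{B_8}\frac{|F(x')|}{|x-x'|^{n-1}}\,dx'+k_0(x),\qquad\|k_0\|_{L^s(B_4)}\le CmL.
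\end{equation}
The function $k_0$ collects the Taylor remainder and the singular integral of $G1_{B_8}$.

By \eqref{k} and the Poincar\'e inequality, $\|k\|_{W^{1,1}(B_4)}\le CmL\le C\eta$. Thus the coefficients of $\ell=h-k$ are $O(\eta)$, and so $\|k\|_{W^{1,s}(B_4)}\le C\eta$.

A shell $T=T_{2\tau}(y)$ meets each ball of radius $t$ in volume at most $C\min\{t^n,\tau t^{n-1}\}$. Hence $\int_T|x-x'|^{1-n}dx\le C\tau L$ for all $x'$. By \eqref{k} and H\"older's inequality,
\begin{equation}\label{shell}
\int_{T_{2\tau}(y)}|\nabla k|\le CmL\,\tau^{1-1/s}\le C\cR\qquad(|y|\le1).
\end{equation}

\emph{Step 3: changing coordinates.} The vector field
$$Z_i=\tfrac12\ell_{ij}(0)x^j+\tfrac14(\partial_j\ell_{il}+\partial_l\ell_{ij}-\partial_i\ell_{jl})x^jx^l$$
satisfies $\partial_iZ_j+\partial_jZ_i=\ell_{ij}$, and its coefficients are $O(\eta)$. So $\Psi=\mathrm{id}-Z$ embeds $B_3$ in $B_4$, fixes $0$, and maps $T_\tau(y)$ into $T_{2\tau}(y)$. Moreover
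$$\tilde h:=\Psi^*g-g_0=\Psi^*k+O(\eta^2),$$
with the error measured in $C^1(B_3)$. It follows that $\|\tilde h\|_{W^{1,s}}\le C\eta$, that $\|\tilde h\|_{W^{1,1}}\le CmL$, and that
$$|\nabla\tilde h|\le C\big(|\nabla k|+\eta|k|\big)\circ\Psi+C\eta^2.$$
The shell estimate now follows from \eqref{shell} and \eqref{arith}. Finally, $\phi=|\tilde h|+|\nabla\tilde h|$ satisfies $\int\phi^2\le\tau\int\phi+\tau^{2-s}\int\phi^s\le C\cR$, again by \eqref{arith}.
\end{proof}

\subsection{Proof of theorems \ref{T4} and \ref{T3}}

\begin{proof}[Proof of theorem \ref{T4}]
We prove the theorem for all $M\in\cA\cup\cB$. Choose $s$ with $1-5\mu\ge\gamma$. By \eqref{sigma} it suffices to show that
\begin{equation}\label{goal}
\Big|I-n\omega_n\Big(1-\frac{r^2S(r)}{2n(n+2)}\Big)\Big|\le C\cR.
\end{equation}
We use the charts of lemma \ref{chart}. By Morrey's inequality they are good, and $\sigma\|\tilde h\|_\infty\le C\sigma\eta\le C\cR$.

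For the upper bound, take such a chart at any point $p$ and choose the constant $u$ for which $V(E_u)=\omega_n$. Then $|u|\le C\|\tilde h\|_{L^1}$, so $u^2\le C\cR$ and $|u|<\tau$. Lemma \ref{pert} gives
$$I\le n\omega_n\Big(1-\frac{r^2\Sc_r(p)}{2n(n+2)}\Big)+C\cR,$$
and we take the infimum over $p$.

For the lower bound, let $E$ be an $\eps$-minimizer with $\eps=\cR$, and take the chart at the point $p_0$ of proposition \ref{round}. The Euclidean barycenter $p$ of $E$ is $o(1)$. After translating the origin to $p$, we still have $E=E_u$ with $\|u\|_{C^1}=o(1)$.

Let $\kappa>0$. Split $E_u\triangle B_1$ into the part where $\big||x|-1\big|<\tau$, the part where $|\nabla\tilde h|>\kappa\tau$, and the rest. On the rest, $|\nabla\tilde h|\le\kappa\big||x|-1\big|$. By lemma \ref{chart} and \eqref{arith},
$$\int_{E_u\triangle B_1}|\nabla\tilde h|\le C\cR+C(\kappa\tau)^{1-s}\eta^s+\kappa\int_{E_u\triangle B_1}\big||x|-1\big|\le C_\kappa\cR+C\kappa\|u\|_{L^2}^2.$$
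Also $\|\tilde h\|_{H^1}\|u\|_{H^1}\le C_\kappa\cR+\kappa\|u\|_{H^1}^2$. For a small fixed $\kappa$, the lower bound for $Q(u)$ in lemma \ref{pert} absorbs the terms containing $u$. Hence
$$I+\cR\ge P(E)\ge n\omega_n\Big(1-\frac{r^2\Sc_r(p)}{2n(n+2)}\Big)-C\cR.$$
Since $\Sc_r(p)\le S(r)$, this proves \eqref{goal}.
\end{proof}

From here on we return to the original metric.

\begin{proof}[Proof of theorem \ref{T3}]
Let $\Ric\ge-K$. There are three cases.

Suppose that $\vartheta(M)=1$ and $S<\infty$. Then $\Ric\le S+(n-1)K$, so $M$ belongs to a class $\cB$. The claim follows from \eqref{quant}, which we proved in $\cB$, and from $S(r)\to S$.

Suppose that $S=\infty$. The geodesic ball of volume $v$ about a fixed point $p$ has perimeter $c_nv^{\frac{n-1}n}\big(1-\frac{\Sc(p)}{2n(n+2)}r^2+o(r^2)\big)$. Since $p$ is arbitrary, the limit is $+\infty$.

Suppose that $\vartheta(M)<\vartheta'<1$. Let $V_K(t)$ be the volume of a ball of radius $t$ in the simply connected space form with Ricci curvature $-K$. For each small $r$ choose $p$ with $V(B(p,r))\le\vartheta'v$, and then $t>r$ with $V(B(p,t))=v$. The Bishop--Gromov inequality gives $t\ge t_1$, where $V_K(t_1)=V_K(r)/\vartheta'$. It also gives $P(B(p,t))\le vV_K'(t)/V_K(t)$. As $V_K'/V_K$ is decreasing,
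$$I_M(v)\le v\,\frac{V_K'(t_1)}{V_K(t_1)}=\big((\vartheta')^{1/n}+o(1)\big)c_nv^{\frac{n-1}n}.$$
So the limit is again $+\infty$.
\end{proof}

\subsection{Sharp Sobolev inequalities}

\begin{proof}[Proof of corollary \ref{C5}]
We first consider Lipschitz functions $\varphi$ supported in a ball of small fixed radius, with arbitrary center.

In case (i), theorem \ref{T4} gives $I_M(v)\ge c_nv^{\frac{n-1}n}(1-Cr)$ for small $v$, and hence for all $v$ after enlarging $C$. This is the stated bound. The passage to the Sobolev inequality is due to \cite{MNQ}; we include a short version. Let $W$ be the Euclidean symmetric decreasing rearrangement of $|\varphi|$. The P\'olya--Szeg\H o argument with this profile bound gives $\|\nabla\varphi\|_q\ge\|(1-C|x|)\nabla W\|_q$. Applying the Euclidean Sobolev inequality to $(1-C|x|)W$, we get
$$\|W\|_{q^*}\le A_q\|\nabla\varphi\|_q+C\|W\|_q+C\big\||x|W\big\|_{q^*}.$$
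By monotonicity $W\le C|x|^{-n/q}\|W\|_q$. Therefore $|x|^{q^*}W^{q^*}\le C\|W\|_q^{q^*-q}W^q$, and the last term is at most $C\|W\|_q$. This is $(I_q^1)$ for such $\varphi$.

In case (ii), theorem \ref{T3} gives $I_M(v)\ge c_nv^{\frac{n-1}n}(1-Cr^2)$ for small $v$. The profile of the round $n$-sphere of radius $\rho$ is at most $c_nv^{\frac{n-1}n}(1-c(n)r^2/\rho^2)$ on its whole domain, so for small $\rho$ it lies below $I_M$. Symmetrization onto this sphere then preserves the Lebesgue norms of $\varphi$ and does not increase $\|\nabla\varphi\|_q$. Now $(I_q^{\min\{q,2\}})$ holds on every closed manifold for $1<q<n$ \cite{AL,Dr1}. Hence it holds for $\varphi$.

To globalize, use the Bishop--Gromov inequality to choose uniformly Lipschitz functions $\zeta_i\ge0$, supported in such small balls with bounded overlap, with $\sum\zeta_i^q=1$. For $q>1$ we have $\sum\zeta_i^{q-1}\nabla\zeta_i=0$, so the linear terms cancel in the Taylor expansion of $\sum|\zeta_i\nabla\varphi+\varphi\nabla\zeta_i|^q$. This gives
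$$\sum_i|\nabla(\zeta_i\varphi)|^q\le|\nabla\varphi|^q+C|\varphi|^q+C|\nabla\varphi|^{q-2}\varphi^2,$$
where the last term is present only for $q>2$. For $q=1$ the bound is the triangle inequality. In both cases the exponent $a$ is at most $\min\{q,2\}$, so the inequalities of Minkowski and H\"older give
\begin{align*}
\|\varphi\|_{q^*}^a\le\Big(\sum_i\|\zeta_i\varphi\|_{q^*}^q\Big)^{a/q}
&\le A_q^a\Big(\sum_i\|\nabla(\zeta_i\varphi)\|_q^q\Big)^{a/q}+B\|\varphi\|_q^a\\
&\le A_q^a\|\nabla\varphi\|_q^a+B'\|\varphi\|_q^a.\qedhere
\end{align*}
\end{proof}

\section{Examples}

\subsection{Curvature concentrated in a shell}

Fix a smooth $\chi:\R\to[0,1]$ supported in $[0,1]$, with $\chi'>0$ on $]0,\frac12[$ and $\chi(\frac12)=1$. Fix also a smooth cutoff $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. Take parameters
$$0<w\le\rho\le\tfrac18,\qquad\kappa>0,\qquad\kappa\sqrt{\rho w}\le\eps_0,$$
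where $\eps_0$ is a small constant, and put $a=\kappa\rho w\le\eps_0\rho$. Define $\psi$ by $\psi=0$ on $[0,\rho]$ and $\psi''(t)=\kappa\rho\,\chi((t-\rho)/w)$. Then $0\le\psi'\le a$. On $\R^n$ consider the metric
$$dt^2+\phi(t)^2g_\Sp,\qquad\phi=t-\zeta\psi.$$
It is Euclidean outside $B_1$, and within $C\eps_0$ of $g_0$ in $C^1$ in Cartesian coordinates. Its sectional curvatures lie between $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$. So they are nonnegative for $t\le\frac12$ and $O(a)$ for $t\ge\frac12$, and
$$|\Rm|\le C\kappa1_{\{\rho\le t\le\rho+w\}}+Cat^{-2}1_{\{\rho\le t\le1\}}.$$

Along a unit speed geodesic we have $(t^2)''\ge1$. Hence the geodesic spends time at most $C\sqrt{\rho w}$ in the shell $\{\rho\le t\le\rho+w\}$, and time at most $CT$ in $\{t\le T\}$. Thus $\int|\Rm|\le C\eps_0$ along every geodesic.

Let $M$ be $\R^n$ with one such metric inserted around each point $p_j=10je_1$, for all large $j$, with $\rho=2^{-j}$. For small $\eps_0$ its sectional curvature is at least $-1$. Along geodesics of length $l\le1$, the Jacobi tensor with $J(0)=0$, $J'(0)=I$ satisfies $J(l)=l(I+O(\eps_0))$ and $J'(l)=I+O(\eps_0)$. There are no geodesic loops of length at most $1$, since the Christoffel symbols are $O(\eps_0)$. By Klingenberg's lemma $\inj_M\ge\frac12$. Moreover $d^2(\cdot,x)$ is strictly convex on $B(x,\frac12)$ for each $x$.

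\subsection{Proof of proposition \ref{sharp}}

\begin{proof}[Proof of (a)]
Take $\kappa=5\rho^{-2}$ and $w=\rho^4$. The linearized mean curvature operator of the sphere of radius $t$ about $p_j$ is
$$\phi^{-2}\big(-\Delta_\Sp-(n-1)k(t)\big),\qquad k=\phi'^2-\phi\phi''.$$
As $j\to\infty$, the function $y\mapsto k(\rho+wy)$ tends to $1+5\chi$ in $C^1([0,1])$. Since $1<\frac{2n}{n-1}<6$, there is $t_j\in\,]\rho,\rho+w[$ at which $(n-1)k$ crosses the eigenvalue $2n$ of $-\Delta_\Sp$ with nonzero derivative.

Consider the equation requiring the radial graph of $t+u$ to have constant mean curvature, for $u\in C^{2,\alpha}(\Sp)$ of mean zero and invariant under $O(n-1)\times O(1)$. It has the trivial solutions $(t,0)$. At $t_j$ the kernel of its linearization is spanned by $\xi_n^2-1/n$, and the crossing is transversal. By the Crandall--Rabinowitz theorem \cite{CR}, there are solutions with $u\ne0$ arbitrarily close to $(t_j,0)$.

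These solutions are nearly round pseudo-bubbles with pole $p_j$. They are antipodally symmetric, so $p_j$ is critical for $\mathcal E$, and by convexity of $d^2$ it is their center of mass. The geodesic sphere about $p_j$ enclosing the same volume is a different pseudo-bubble with all these properties.
\end{proof}

\begin{proof}[Proof of (b)]
Take $w=\rho$ and $\kappa=\eps_0/\rho$. Given a small $r$, choose $j$ with $r/8<2^{-j}\le r/4$. On $B(p_j,r)$ we have $\Sc\ge c\kappa\,\chi((t-\rho)/\rho)\ge0$. Hence $S(r)\ge c/r$, and theorem \ref{T4} gives $I_M(v)\le c_nv^{\frac{n-1}n}(1-c'r)$ for small $v$. On the other hand, $(I_1^a)$ applied to approximations of characteristic functions would give $I_M(v)\ge c_nv^{\frac{n-1}n}(1-Cr^a)$. This is impossible for $a>1$.
\end{proof}

\begin{proof}[Proof of (c)]
The positive symmetric $2\times2$ matrices of determinant $1$ form a hyperbolic plane. In it choose a smooth curve $G(t)$, $t\in\R$, with constant speed $\tr((G^{-1}G')^2)=8$, which spirals to the identity as $t\to\pm\infty$. The metric $dt^2+G(t)$ on $\R\times\R^2$ has scalar curvature $-\frac14\tr((G^{-1}G')^2)=-2$.

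Let $M$ be its product with the unit sphere $S^2$ and with $\R^{n-5}$. Then $M$ is complete and scalar flat, and $\vartheta(M)=1$ because $G$ is uniformly continuous. As $t\to\infty$ the metric converges uniformly to the product metric of $S^2\times\R^{n-2}$, whose scalar curvature is $2$. Translate geodesic balls of the product metric to infinity, adjusting their radii to keep the volume equal to $v$. This gives
$$I_M(v)\le c_nv^{\frac{n-1}n}\Big(1-\frac{r^2}{n(n+2)}+o(r^2)\Big),$$
which contradicts \eqref{exp} with $S=0$.
\end{proof}

\end{document}
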